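\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
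\newcommand{\fu}{\mathfrak{u}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\JKG}{JKG}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\def\pair#1#2{\langle #1,#2\rangle}
\def\corr#1{\langle #1\rangle}
\def\qcorr#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Quantum Sheaf Cohomology of Non-abelian Quotients]
{Quantum Sheaf Cohomology and the Residue Formula for Non-abelian Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum sheaf cohomology is the analogue of quantum cohomology in which the
tangent bundle is replaced by a deformation of it. We compute its correlators
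for projective GIT quotients of a vector space by a reductive group. First, we
prove the Jeffrey--Kirwan--Grothendieck residue formula predicted by Closset,
Gu, Jia and Sharpe, in all degrees and for linear and non-linear deformations
of the Euler sequence. We also prove it for zero loci of convex bundles.
Second, we derive a presentation of the quantum sheaf cohomology ring of every
quiver flag variety. For Grassmannians this proves the conjecture of Guo, Lu
and Sharpe, for every deformation which is locally free.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective manifold and $\cE$ a deformation of its tangent
bundle. The algebra $\bigoplus_pH^p(X,\wedge^p\cE^\vee)$ deforms the algebra of
$(p,p)$-classes on $X$. The half-twisted $(0,2)$ sigma model deforms it
further by contributions of rational curves, and the result is called quantum
sheaf cohomology \cite{abs,katz-sharpe}. Suppose that $X$ is a GIT quotient
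$V/\!/G$ of a vector space and that $\cE$ is the cokernel of a deformation $E$
of the infinitesimal action $E_0\colon\fg\times V\to V$. Following Katz and
Sharpe, one then defines correlators $\corr{f}_\beta$ on the spaces of
quasimaps from $\Proj^1$ to $X$, where $f$ is an invariant polynomial on $\fg$
and $\beta$ is the degree. They are Serre traces, and they vary as rational
functions of $E$.

The abelian case is well understood. Donagi, Guffin, Katz and Sharpe
\cite{dgks} determined the ring for toric varieties, confirming the relations
of McOrist and Melnikov \cite{mm1,mm2}. Lu \cite{lu} proved a formula for the
correlators of nef-Fano toric varieties. For non-abelian $G$, Closset, Gu, Jia
and Sharpe \cite{cgjs} were led by supersymmetric localization to the formula
\begin{equation}
\label{eq:intro}
\corr{f}_\beta=\frac1{|W|}\sum_{\lambda\mapsto\beta}(-1)^{\pair{2\rho}{\lambda}}
\JKG_\theta\left(
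\frac{f\cdot\prod_{\alpha}\alpha}
{\prod_\gamma P_\gamma^{\pair{\gamma}{\lambda}+1}}\right).
\end{equation}
Here $\lambda$ runs over cocharacters of a maximal torus, $\alpha$ over roots
and $\gamma$ over weights of $V$. The polynomial $P_\gamma$ is the determinant
of the linear part of $E$ on the weight space $V_\gamma$, and $\JKG$ is an
extension of the Jeffrey--Kirwan residue to such denominators. By physical
arguments of the same kind, Guo, Lu and Sharpe \cite{gls1} arrived at a
conjectural presentation of the ring for Grassmannians, and Guo \cite{guo}
treated flag manifolds. The classical limit of the Grassmannian presentation
was established for generic deformations in \cite{gls2}. As far as we know,
neither (\ref{eq:intro}) nor the quantum presentation has been proved for
deformed bundles on non-abelian quotients, even for Grassmannians.

In this paper we prove (\ref{eq:intro}) for all quotients satisfying
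Assumption \ref{ass:git} (Theorem \ref{thm:main}). They include the fine
moduli spaces of representations of acyclic quivers, and they need not be
Fano. We deduce an abelian/non-abelian correspondence for the correlators, a
formula for convex zero loci such as Calabi--Yau complete intersections in
Grassmannians, and a presentation of the ring for quiver flag varieties. The
conjecture of Guo, Lu and Sharpe was made for generic deformations. We show
that it holds whenever $\cE$ is a vector bundle (Theorem \ref{thm:grass}).

For $E=E_0$, residue formulae of the form (\ref{eq:intro}) are due to Szenes
and Vergne \cite{sv2} for tori and to Ontani \cite{ontani} for reductive
groups. The usual tool in the undeformed theory is localization with respect
to the rotation of $\Proj^1$. It is not available to us, because the rotation
vector field does not in general deform to a section of the deformed tangent
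complex.

Instead, we embed the quasimap space in an increasing sequence
$M_1\subset M_2\subset\cdots$ of smooth proper stacks. We obtain $M_N$ by
allowing poles and by replacing $V$ with $V^{\oplus N}$. Each inclusion
multiplies the integrand by a deformed Euler class. This way of passing between
finite dimensional models is familiar in toric mirror symmetry
\cite{givental,iritani}, and it was used with deformed Euler classes in
\cite{dgks}. The new point is to deform only one of the copies of $V$. Then
$M_{N+1}$ contains both a deformed $M_1$ and an undeformed $M_N$. By comparing
the two, we express the Taylor polynomial of order $N-1$ of a correlator as an
ordinary intersection number on $M_N$.

For this argument all the $M_N$ must be smooth, so the $G$-bundles which occur
must stay bounded when the order of the poles grows. Quasimap stability does
not have this property. We use the stability of Mundet i Riera
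\cite{mundet,schmitt} with a fixed finite parameter, and we compute the
intersection numbers on $M_N$ from the quantization theorem of
Halpern-Leistner and Fernandez Herrero \cite{hlh}.

Section 2 defines the correlators and the residue and proves the formula for
deformed Euler classes. Section 3 constructs the stacks $M_N$ and computes
their intersection numbers. Section 4 proves the residue formula. Section 5
works out quiver flag varieties and Grassmannians.

We consider only the genus zero quasimap theory, which is the setting of the
predictions above. We do not compare it with a theory based on stable maps.

\section{Quasimaps and Correlators}

\subsection{Definitions and Notation}

We work over $\C$. Let $G$ be a connected reductive group with maximal torus
$T$ of rank $r$, Weyl group $W$, set of roots $\Phi$ and cocharacter lattice
$\Lambda$. Let $2\rho$ be the sum of the positive roots, and put
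\[
\Delta=\prod_{\alpha\in\Phi}\alpha,\qquad A=\C[\fg]^G=\C[\ft]^W.
\]
Let $V=\bigoplus_{\gamma\in\Gamma}V_\gamma$ be a representation of $G$ with set
of weights $\Gamma$, and let $\theta$ be a character of $G$. A {\bf wall} is a
hyperplane in $\ft_\R^\vee$ spanned by elements of $\Gamma\cup\Phi$. A
{\bf chamber} is a connected component of the complement of the walls.

\begin{assumption}
\label{ass:git}
$(1)$ $G$ acts faithfully on $V$, and $\pi_1(G)$ is torsion free.

$(2)$ There is a central cocharacter $\nu$ with $\pair{\gamma}{\nu}>0$ for all
$\gamma\in\Gamma$.

$(3)$ The character $\theta$ lies on no wall.
\end{assumption}

Then $X=[V^{ss}/G]$ is a smooth proper Deligne--Mumford stack.

Let $\cD$ be the vector space of $G$-equivariant polynomial maps
$E\colon\fg\times V\to V$ which are linear in the first variable. By (2), it is
finite dimensional and $E(\sigma,0)=0$. It contains
$E_0(\sigma,v)=\sigma\cdot v$. Let $\cD^\circ$ be the Zariski open set of those
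$E$ for which $E(\cdot,v)$ is injective for all $v\in V^{ss}$. For
$E\in\cD^\circ$, the cokernel of $E$ descends to a vector bundle $\cE$ on $X$.
For $E=E_0$ it is the tangent bundle.

Write $E_{\lin}(\sigma)v$ for the part of $E$ which is linear in $v$. For
$\sigma\in\ft$, the endomorphism $E_\lin(\sigma)$ commutes with $T$. We set
\[
P_\gamma(\sigma)=\det\bigl(E_\lin(\sigma)|_{V_\gamma}\bigr).
\]
At $E=E_0$ we have $P_\gamma=\gamma^{\dim V_\gamma}$.

For $\lambda\in\Lambda$, let $\cP_\lambda$ be the $G$-bundle on $\Proj^1$
induced from $\cO(1)$ by $\lambda$. Every $G$-bundle on $\Proj^1$ is of this
form, with $\lambda$ unique up to $W$. For $\beta\in\pi_1(G)$, let
$\Lambda_\beta\subset\Lambda$ be the preimage of $\beta$ and let $\Bun_\beta$
be the stack of bundles of degree $\beta$. The numbers
$\pair{\theta}{\lambda}$ and $(-1)^{\pair{2\rho}{\lambda}}$ are constant on
$\Lambda_\beta$. We denote them by $\theta(\beta)$ and $\varepsilon_\beta$.
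Put
\[
\Gamma_\lambda=\{\gamma\in\Gamma\;|\;\pair{\gamma}{\lambda}\ge0\},
\]
and write $C(I)$ for the convex cone generated by a subset $I\subset\Gamma$.

\begin{lemma}
\label{lem:finite}
The set
$\Lambda_\beta^\theta=\{\lambda\in\Lambda_\beta\;|\;\theta\in C(\Gamma_\lambda)\}$
is finite.
\end{lemma}
\begin{proof}
For such $\lambda$ we can write $\theta=\sum_{\gamma\in I}c_\gamma\gamma$,
where $I\subset\Gamma_\lambda$ is linearly independent and all $c_\gamma>0$. By
Assumption \ref{ass:git} (3), $I$ is a basis. There are finitely many $I$, and
the equation $\theta(\beta)=\sum c_\gamma\pair{\gamma}{\lambda}$ bounds the
non-negative integers $\pair{\gamma}{\lambda}$, $\gamma\in I$.
\end{proof}

\subsection{Hodge Classes on the Stack of Bundles}

Let $\fB\subset\Bun_\beta$ be an open substack of finite type. Let $\cP$ be the
universal bundle and $\pi$ the projection along $\Proj^1$. Put
$\cG=R\pi_*\fg_\cP$. The tangent complex of $\fB$ is $\cG[1]$, and we denote
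its dual by $\LL$. Define
\[
H(\fB)=\bigoplus_pH^p(\fB,\wedge^p\LL).
\]
Each $\cP_\lambda\in\fB$ gives a morphism $BT\to\fB$, and hence a restriction
$H(\fB)\to\C[\ft]$, $h\mapsto h_\lambda$.

For $f\in A$, the characteristic class $f(\cP)$ on $\fB\times\Proj^1$ has two
K\"unneth components in $H(\fB)$. One is its restriction to a point
$z\in\Proj^1$, which we denote again by $f$. The other is its integral over
$\Proj^1$. Their restrictions at $\lambda$ are $f$ and the directional
derivative $\partial_\lambda f$.

There is a second source of classes. Let $F$ be a vector bundle of rank $c$ on
$\fB$. A morphism $a\colon\cG\to\End F$ is an element of
$H^1(\fB,\LL\otimes\End F)$, so it has a determinant $\det a\in H(\fB)$ of
degree $c$. Its restrictions are
\begin{equation}
\label{eq:detrestriction}
(\det a)_\lambda(\sigma)=\det\bigl(a(\sigma)\colon F_{\cP_\lambda}\to
F_{\cP_\lambda}\bigr),\qquad\sigma\in\ft.
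\end{equation}
If $a$ is the Atiyah class of $F$, this is the top Chern class. The next lemma
shows that $\det a$ is a tautological class for every $a$.

\begin{lemma}
\label{lem:hodge}
The algebra $H(\fB)$ is generated by the K\"unneth components of the
characteristic classes of $\cP$. A class $h\in H(\fB)$ is determined by its
restrictions $h_\lambda$.
\end{lemma}
\begin{proof}
Order the finitely many points of $\fB$ so that each initial segment is open.
The stratum of $\cP_\lambda$ is $B\Aut(\cP_\lambda)$, and its normal bundle is
$\mathsf N=H^1(\fg_{\cP_\lambda})$, say of rank $c_\lambda$. The group
$\Aut(\cP_\lambda)$ is the semidirect product of the centralizer $L_\lambda$ of
$\lambda$ with a unipotent group. Let $\fl\oplus\fu$ be the corresponding
decomposition of its Lie algebra. The central subgroup $\lambda(\C^*)$ of
$L_\lambda$ has positive weights on $\fu$ and negative weights on $\mathsf N$.

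The local cohomology of $\wedge^p\LL$ along this stratum has a filtration whose
graded pieces are the $L_\lambda$-invariants of
\[
\wedge^j\fu^\vee[-j]\otimes\Sym^l\mathsf N\otimes\det\mathsf N[-c_\lambda]
\otimes\wedge^i\mathsf N^\vee\otimes\Sym^{p-i}(\fl\oplus\fu)^\vee[i-p].
\]
All weights of $\lambda$ here are $\le0$. The weight zero part requires $j=l=0$
and $i=c_\lambda$, and it is $\Sym^{p-c_\lambda}\fl^\vee[-p]$. Hence
\begin{equation}
\label{eq:hodgebound}
\dim H^p(\fB,\wedge^p\LL)\le
\sum_{\cP_\lambda\in\fB}\dim(\Sym^{p-c_\lambda}\fl^\vee)^{L_\lambda}.
\end{equation}

By Atiyah and Bott \cite{atiyah-bott}, the stratification is perfect in
singular cohomology, and $H^*(\Bun_\beta,\C)$ is generated by K\"unneth
components. Thus the right hand side of (\ref{eq:hodgebound}) equals
$\dim H^{2p}(\fB,\C)$, and $H^*(\fB,\C)$ is generated by K\"unneth components
and injects into $\prod_\lambda\C[\ft]$. The K\"unneth components in Hodge and
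in singular cohomology have the same restrictions. Therefore the degree $p$
part of the subalgebra which they generate in $H(\fB)$ has an image of
dimension $\dim H^{2p}(\fB,\C)$ in $\prod_\lambda\C[\ft]$. Together with
(\ref{eq:hodgebound}), this proves both statements.
\end{proof}

\subsection{Deformed Integrals}

Let $M$ be a proper quasi-smooth derived Deligne--Mumford stack of virtual
dimension $d$. A {\bf deformed tangent complex} on $M$ is a perfect complex
$\cE$ of rank $d$ and amplitude $[0,1]$, together with an isomorphism
$\det\cE\cong\det T_M$. There is a natural map
$\wedge^d\cE^\vee\to\det\cE^\vee$. For $\cE=[J\colon\cE^0\to\cE^1]$ it is the
exterior product with the top exterior power of $J^\vee$. This rule defines a
map on the smooth stack classifying such complexes, because a map from a
complex in degrees $\le0$ to a line bundle on that stack is determined by its
effect on $H^0$. We pull it back to $M$. Composing with the Serre trace, we get
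\[
\int_M^{\cE}\colon H^d(M,\wedge^d\cE^\vee)\longrightarrow
H^d(M,\det T_M^\vee)\longrightarrow\C.
\]
We set the integral equal to zero in other degrees. The universal signs in
characteristic classes, determinants and traces are normalized so that for
$\cE=T_M$ we recover the usual integrals of characteristic classes.

Let $F$ be a vector bundle of rank $c$ on $M$, let $s$ be a section, and let
$i\colon Z\to M$ be its derived zero locus. Consider the complex
\[
\TT=[\,\End F\longrightarrow F\,],\qquad u\mapsto u(s),
\]
in degrees $-1$ and $0$. It maps to $\End F[1]$. On $Z$, the null-homotopy of
$s$ also gives a map $\TT|_Z\to F|_Z$.

\begin{lemma}[deformed Euler class]
\label{lem:gysin}
Let $\kappa\colon\cE\to\TT$ be a morphism, and let
$a\in H^1(M,\cE^\vee\otimes\End F)$ be its composition with $\TT\to\End F[1]$.
Then the fiber $\cE_Z$ of $\cE|_Z\to F|_Z$ is a deformed tangent complex on
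$Z$, and
\[
\int_Z^{\cE_Z}h=\int_M^\cE h\cdot\det a
\qquad\text{for }h\in H^{d-c}(M,\wedge^{d-c}\cE^\vee).
\]
\end{lemma}
\begin{proof}
The first statement follows from $\det T_Z=\det T_M\otimes\det F^\vee$. Let
$\tau\in H^0(Z,\wedge^c\cE^\vee\otimes\det F)$ be the top exterior power of
$F^\vee|_Z\to\cE^\vee|_Z$. The composition
\[
\wedge^{d-c}\cE^\vee|_Z\longrightarrow\wedge^{d-c}\cE_Z^\vee
\longrightarrow\det\cE_Z^\vee=\det\cE^\vee\otimes\det F
\]
is the product with $\tau$, followed by $\wedge^d\cE^\vee\to\det\cE^\vee$.
Indeed, as above it suffices to check this for two-term complexes, where it is
the definition. The trace of $Z$ is the composition of the Gysin map
$i_*\det F\to\cO_M[c]$ with the trace of $M$. The projection formula now gives
$\int_Z^{\cE_Z}h=\int_M^\cE h\cdot i_*\tau$.

The class $\tau$ is the image under $\kappa$ of the same class for $\TT$, so we
compute $i_*\tau$ with $\TT$ in place of $\cE$. Represent $\cO_Z$ by the Koszul
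complex $\wedge^\bullet F^\vee$. A frame of $F$ gives generators $\epsilon_j$
of this complex, and generators $u_l$ of degree $0$ and $a_{lj}$ of degree $1$
of $\TT^\vee$. The map $F^\vee\to\TT^\vee\otimes\cO_Z$ is a globally defined
chain map which sends the $l$-th basis vector to $u_l+\sum_ja_{lj}\epsilon_j$.
Hence
\[
\tau=\prod_{l=1}^c\Bigl(u_l+\sum_ja_{lj}\epsilon_j\Bigr).
\]
The Gysin map extracts the coefficient of $\epsilon_1\cdots\epsilon_c$, which
is $\det(a_{lj})$ up to a universal sign. For $\cE=T_M$ and $\kappa$ the
differential of $(F,s)$, the statement is the usual formula for the top Chern
class. So the sign is $+1$ with our normalization.
\end{proof}

\subsection{Correlators}

Let $\fM_\beta(V)$ be the derived stack of pairs $(\cP,\varphi)$, where
$\cP\in\Bun_\beta$ and $\varphi$ is a section of $V_\cP$. The quasimap space
$Q_\beta\subset\fM_\beta(V)$ is the open substack where $\varphi$ is
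generically semistable \cite{ckm}. It is a proper Deligne--Mumford stack (see
Theorem \ref{thm:hlh} and Lemma \ref{lem:models}). A section of
$V_{\cP_\lambda}$ involves only weights in $\Gamma_\lambda$. Hence the bundles
which occur in $Q_\beta$ have $\lambda\in\Lambda_\beta^\theta$.

For $E\in\cD$ we define a complex on $\fM_\beta(V)$ by
\begin{equation}
\label{eq:induced}
\cE^E=\Cone\bigl(E(\cdot,\varphi)\colon\cG\longrightarrow R\pi_*V_\cP\bigr).
\end{equation}
For $E=E_0$ it is the tangent complex. Its determinant
$\det R\pi_*V_\cP\otimes(\det\cG)^{-1}$ does not depend on $E$. It is therefore
a deformed tangent complex on any proper open substack $M$ on which
$E(\cdot,\varphi)$ is injective on $H^0(\fg_\cP)$. The map $\cE^E\to\cG[1]$
sends classes in $H(\fB)$ to $\bigoplus_pH^p(M,\wedge^p(\cE^E)^\vee)$, if $M$
lies over $\fB$. We write $\int_M^Eh$ for the resulting integral of
$h\in H(\fB)$. The construction can be done in families, so $\int_M^Eh$ is a
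regular function of $E$ on the Zariski open set where it is defined. For
$M=Q_\beta$, this set contains $\cD^\circ$.

\begin{definition}
For $E\in\cD^\circ$ and $f\in A$, the {\bf correlators} are
\[
\corr{f}_\beta=\int_{Q_\beta}^Ef,\qquad
\qcorr{f}=\sum_\beta q^\beta\corr{f}_\beta\in\C[\![q]\!].
\]
Here $\C[\![q]\!]$ is the completed ring of a strictly convex semigroup
containing all $\beta$ with $Q_\beta\neq\emptyset$. The {\bf quantum sheaf
cohomology} $QH^*(X,\cE)$ is the quotient of $A[\![q]\!]$ by the ideal of all
$f$ such that $\qcorr{fg}=0$ for every $g$.
\end{definition}

When $Q_\beta$ is smooth and $\cE^E$ is a vector bundle, as for Grassmannians,
this is the prescription of \cite{katz-sharpe}. In general, Lemma
\ref{lem:gysin} accounts for the obstruction bundles, or four-fermi terms, of
\cite{katz-sharpe,dgks}.

\begin{remark}
We have $Q_0=X$. For $E$ in a Zariski neighborhood of $E_0$, the quotient of
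$A$ by the radical of $\corr{fg}_0$ is the classical ring
$\bigoplus_pH^p(X,\wedge^p\cE^\vee)$. At $E_0$ this follows from Kirwan
surjectivity and Poincar\'e duality. It persists because the rank of the
pairing is lower semicontinuous and the dimension of the cohomology is upper
semicontinuous.
\end{remark}

\begin{lemma}
\label{lem:nonlinear}
If $E$ and $E_\lin$ lie in $\cD^\circ$, then
$\int_{Q_\beta}^Eh=\int_{Q_\beta}^{E_\lin}h$ for all $h\in H(\fB)$.
\end{lemma}
\begin{proof}
For $s\in\C^*$, put $E^s(\sigma,v)=s^{-1}E(\sigma,sv)$, and let $m_s$ be the
automorphism $\varphi\mapsto s\varphi$ of $Q_\beta$. Multiplication by $s$ on
$V$ gives an isomorphism $\cE^{E^s}\cong m_s^*\cE^E$ compatible with the maps
to $\cG[1]$. Its determinant is that of the differential of $m_s$. Hence the
integrals for $E^s$ and $E$ agree. Now let $s\to0$.
\end{proof}

\subsection{The Residue}

Let $\eta\in\ft_\R^\vee$ lie in a chamber. The Jeffrey--Kirwan residue
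$\JK_\eta$ is a linear form on the rational functions on $\ft$ with poles along
the hyperplanes $\gamma=0$ \cite{brion-vergne}. It depends only on the chamber,
and it vanishes on homogeneous functions of degree different from $-r$. It
vanishes on functions with poles only along $I\subset\Gamma$ if
$\eta\notin C(I)$. If $I$ is a basis and $\eta\in C(I)$, its value on
$1/\prod_{\gamma\in I}\gamma$ is $1/|\det I|$. There is a compact $r$-cycle
$Z_\eta$ in the complement of the hyperplanes such that
\begin{equation}
\label{eq:cycle}
\JK_\eta(R)=\frac1{(2\pi\sqrt{-1})^r}\int_{Z_\eta}R\,d\sigma,
\end{equation}
where $d\sigma$ is normalized by $\Lambda$ \cite{sv2}.

Fix such a cycle for each chamber. Let $\cN\subset\cD^\circ$ be a connected
analytic neighborhood of $E_0$, stable under $E\mapsto E_\lin$, on which no
$P_\gamma$ has a zero on these cycles. For $E\in\cN$ and a polynomial $g$, we
define the {\bf Jeffrey--Kirwan--Grothendieck residue}
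$\JKG_\eta(g/\prod P_\gamma^{n_\gamma})$ by the integral (\ref{eq:cycle}). We
also allow powers of the $\gamma$ in the denominator. If only the $P_\gamma$
with $\gamma$ in a basis $I$ occur in the denominator, then for $E$ near $E_0$
this is the suitably oriented Grothendieck residue when $\eta\in C(I)$, and
zero otherwise. Thus it realizes the residue proposed in \cite{cgjs}.

The residue is holomorphic in $E$. Every Taylor coefficient at $E_0$ of
$g/\prod P_\gamma^{\pair{\gamma}{\lambda}+1}$ has poles only along
$\Gamma_\lambda$. Therefore
\begin{equation}
\label{eq:vanishing}
\JKG_\eta\Bigl(g\Big/\prod_\gamma P_\gamma^{\pair{\gamma}{\lambda}+1}\Bigr)=0
\qquad\text{if }\eta\notin C(\Gamma_\lambda).
\end{equation}

\section{Smooth Models}

\subsection{Stability}

Let
$(\lambda,\mu)=\sum_\gamma\dim V_\gamma\pair{\gamma}{\lambda}\pair{\gamma}{\mu}$.
This form on $\Lambda$ is positive definite and $W$-invariant. Put
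$\mu^\flat=(\mu,\cdot)$. For $\mu\in\Lambda$, let $G^{\mu\ge0}$ and
$V^{\mu\ge0}$ be the parabolic subgroup and the subspace on which $\mu$ has
non-negative weights. Then $\mu^\flat$ is a character of $G^{\mu\ge0}$. A
reduction of $\cP$ to $G^{\mu\ge0}$ thus defines a line bundle on $\Proj^1$,
whose degree we denote by $\deg\mu^\flat$.

Let $V'=V^{\oplus N}$, and let $\eta$ be a rational character of $G$. A pair
$(\cP,\varphi)\in\fM_{\beta'}(V')$ is {\bf $\eta$-semistable}
\cite{mundet,schmitt} if
\begin{equation}
\label{eq:stability}
\pair{\eta}{\mu}\ge\deg\mu^\flat
\end{equation}
for every $\mu\in\Lambda$ and every reduction to $G^{\mu\ge0}$ for which
$\varphi$ takes values in $(V')^{\mu\ge0}$. This is the Hilbert--Mumford
condition for the rational line bundle
\[
\mathcal L=\eta(\cP)|_z\otimes\bigl(\det R\pi_*(V_\cP(-1))\bigr)^{-1},
\]
on which $T$ acts at $\cP_\lambda$ with weight $\eta-\lambda^\flat$. We quote
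the following results from the introduction of \cite{hlh}.

\begin{theorem}[Halpern-Leistner and Fernandez Herrero]
\label{thm:hlh}
Let $\fM=\fM_{\beta'}(V')$, and let $\fM^\eta$ be its $\eta$-semistable locus.

$(1)$ $\fM^\eta$ is open, and each of its connected components has a proper
good moduli space.

$(2)$ If $V'=V$ and $\eta=t\theta$ with $t$ sufficiently large, then
$\fM^\eta=Q_{\beta'}$.

$(3)$ Let $x$ be a tensor product of complexes $R\pi_*(S_\cP\otimes K)$, where
$S$ is a representation of $G$ and $K$ is a coherent sheaf on $\Proj^1$. For
all sufficiently large and divisible $m$, the restriction map
$R\Gamma(\fM,x\otimes\mathcal L^m)\to R\Gamma(\fM^\eta,x\otimes\mathcal L^m)$
is an isomorphism.
\end{theorem}

Fix $\beta$. Let $\mathcal R\subset\Lambda$ be the finite set of primitive
normal vectors to the walls. We choose a rational number $t>0$ with the
following properties.
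\begin{enumerate}
\item[(a)] $t\pair{\theta}{\mu}\notin\Z$ for all $\mu\in\mathcal R$.
\item[(b)] $Q_\beta$ is the $t\theta$-semistable locus of $\fM_\beta(V)$.
\item[(c)] If $\lambda\in\Lambda_\beta^\theta$, or if
$(\lambda,\lambda)\le t\,\theta(\beta)$, then $t\theta-\lambda^\flat$ lies in
the chamber of $\theta$.
\end{enumerate}
Conditions (b) and (c) hold for all large $t$. Condition (a) can be arranged
because $\pair{\theta}{\mu}\neq0$. By (a), the vector
\[
\eta_\lambda=t\theta-\lambda^\flat
\]
lies in a chamber for every $\lambda\in\Lambda$. Put
\[
\Lambda_t=\{\lambda\in\Lambda_\beta\;|\;\eta_\lambda\in C(\Gamma)\}.
\]
This set is finite, since $\pair{\eta_\lambda}{\nu}$ is constant on
$\Lambda_\beta$ and the level sets of $\nu$ on $C(\Gamma)$ are compact.

Let $V_j$ be the subspace of $V$ on which $\nu$ has weight $j$. For $k\ge0$,
define
\[
U=\bigoplus_j(V_j)_\cP(jk\cdot\infty)\ \supset\ V_\cP.
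\]
Let $M_N$ be the stack of pairs $(\cP,\varphi)$, where $\cP\in\Bun_\beta$ and
$\varphi$ is a section of $U^{\oplus N}$, which satisfy (\ref{eq:stability})
for $\eta=t\theta$. Twisting $\cP$ by $k\nu$ at $\infty$ identifies $M_N$ with
the $(t\theta+k\nu^\flat)$-semistable locus of
$\fM_{\beta+k\nu}(V^{\oplus N})$. Under this identification, $\mathcal L$ has
weight $\eta_\lambda$ at $\cP_\lambda$.

\begin{lemma}
\label{lem:models}
For all $k$ and $N$, the stack $M_N$ is a proper Deligne--Mumford stack, and
the bundles $\cP_\lambda$ which occur in it have $\lambda\in\Lambda_t$.
\end{lemma}
\begin{proof}
Let $(\cP_\lambda,\varphi)\in M_N$, and suppose that $\mu$ is non-negative on
$\Gamma$. Then $V^{\mu\ge0}=V$. The reduction to $G^{\mu\ge0}$ induced by the
$T$-structure of $\cP_\lambda$ has $\deg\mu^\flat=(\lambda,\mu)$, so
(\ref{eq:stability}) says that $\pair{\eta_\lambda}{\mu}\ge0$. Hence
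$\lambda\in\Lambda_t$. In particular $M_N$ is of finite type.

Next we show that (\ref{eq:stability}) is strict for $\mu\neq0$. The
hyperplanes $\gamma=0$ and $\alpha=0$ cut $\ft_\R$ into a fan whose rays are
generated by $\mathcal R$. Write $\mu=\sum c_i\mu_i$ with $c_i>0$, where the
$\mu_i\in\mathcal R$ generate the smallest cone containing $\mu$. We have
$G^{\mu\ge0}\subset G^{\mu_i\ge0}$ and $V^{\mu\ge0}\subset V^{\mu_i\ge0}$. So
(\ref{eq:stability}) holds for each $\mu_i$, and by (a) it is strict. Both
sides are linear in $\mu$, and the claim follows.

A subgroup $\C^*\subset\Aut(\cP,\varphi)$ would give admissible reductions for
both $\mu$ and $-\mu$, and hence equality in (\ref{eq:stability}). Closed
points of a stack with a good moduli space have reductive automorphism groups,
so in our case these groups are finite. By semicontinuity all automorphism
groups are finite. The good moduli space of Theorem \ref{thm:hlh} (1) is then a
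coarse moduli space, and $M_N$ is proper.
\end{proof}

The set $\Lambda_t$ does not depend on $k$ or $N$. Choose an open substack
$\fB\subset\Bun_\beta$ of finite type which contains $\cP_\lambda$ for all
$\lambda\in\Lambda_t$. Then fix $k$ so large that
\[
n_\gamma(\lambda):=\pair{\gamma}{\lambda+k\nu}+1>\dim G
\qquad\text{for all }\gamma\in\Gamma,\ \cP_\lambda\in\fB.
\]
Now $F=R\pi_*U$ is a vector bundle on $\fB$, and $M_N$ is open in the total
space of $F^{\oplus N}$. Thus $M_N$ is smooth for every $N$. Since $V$ is
faithful, we also have
\begin{equation}
\label{eq:moving}
N\sum_{\gamma(g)\neq1}n_\gamma(\lambda)\dim V_\gamma
>\#\{\alpha\in\Phi\;|\;\alpha(g)\neq1\}
\end{equation}
for all $g\in T\setminus\{1\}$ and $\lambda\in\Lambda_t$.

Let $E$ be linear. Then $E(\sigma)$ preserves each $V_j$, so it acts on $U$ and
gives a morphism $\cG\to\End F$. Let $e_E\in H(\fB)$ be its determinant, and
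write $e_0$ for $e_{E_0}$. By (\ref{eq:detrestriction}),
\begin{equation}
\label{eq:eE}
(e_E)_\lambda=\prod_\gamma P_\gamma^{n_\gamma(\lambda)}.
\end{equation}

\subsection{Intersection Numbers}

For a collection $R=(R_\lambda)_{\lambda\in\Lambda_t}$ of rational functions
whose denominators are products of the $\gamma$ and the $P_\gamma$, set
\[
\cJ(R)=\frac{\varepsilon_\beta}{|W|}\sum_{\lambda\in\Lambda_t}
\JKG_{\eta_\lambda}(R_\lambda\Delta).
\]
The next proposition concerns only the undeformed theory. It is an
abelianization formula in the spirit of \cite{gonzalez-woodward}, and we prove
it by the stratification method of Teleman and Woodward
\cite{teleman-woodward}.

\begin{proposition}
\label{prop:undeformed}
For all $N\ge1$ and $h\in H(\fB)$, we have $\int_{M_N}h=\cJ(h/e_0^N)$.
\end{proposition}
\begin{proof}
Put $m_\gamma(\lambda)=Nn_\gamma(\lambda)\dim V_\gamma$. The dimension of $M_N$
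is
\begin{equation}
\label{eq:dimension}
D=\sum_\gamma m_\gamma(\lambda)-|\Phi|-r.
\end{equation}
Both sides vanish in degrees other than $D$. By Lemma \ref{lem:hodge}, we may
assume that $h$ is a product of K\"unneth components, of total degree $D$.

First we express the integral as an Euler characteristic. Let $n$ be a
sufficiently divisible positive integer, and let $\psi^n$ be the Adams
operation. For homogeneous $f\in A$, choose a complex linear combination $S$ of
representations whose character at $e^\sigma$ is $f(\sigma)$ plus terms of
higher order. By the Grothendieck--Riemann--Roch theorem, the Chern characters
of
\[
n^{-\deg f}(\psi^nS)_\cP|_z\qquad\text{and}\qquad
n^{-\deg f}R\pi_*\bigl((\psi^nS)_\cP(-1)\bigr)
\]
are the two K\"unneth components of $f(\cP)$, plus terms of higher degree. Let
$x$ be the product of such classes corresponding to $h$. Then $\ch x$ is $h$
plus terms of degree $>D$. The $T$-character $x_\lambda$ of $x$ at
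$\cP_\lambda$ is invariant under translation by the $n$-torsion subgroup
$T[n]$, and $x_\lambda(e^\sigma)$ is $h_\lambda(\sigma)$ plus terms of order
$>D$.

Apply the Riemann--Roch theorem for Deligne--Mumford stacks \cite{toen} to
$x\otimes\mathcal L^m$. The untwisted sector contributes $\int_{M_N}h$. An
automorphism $g\neq1$ of a point of $M_N$ has finite order, so it is conjugate
in $\Aut(\cP_\lambda)$ to an element of $T$. By (\ref{eq:moving}), its twisted
sector has dimension less than $D$. Since $g^n=1$, the twisted Chern character
of $x$ on this sector is the restriction of $\ch x$, which begins in degree
$D$. So the twisted sectors contribute nothing, and
\begin{equation}
\label{eq:chi1}
\int_{M_N}h=\chi(M_N,x\otimes\mathcal L^m).
\end{equation}

Second, we compute this number for large $m$. By Theorem \ref{thm:hlh} (3), it
is the Euler characteristic on $\Bun_\beta$ of
$\Sym(R\pi_*U^{\oplus N})^\vee\otimes x\otimes\mathcal L^m$. Only the part of
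weight zero for $\nu$ has cohomology, so only finitely many symmetric powers
contribute. We use the stratification in the proof of Lemma \ref{lem:hodge}.
On the local cohomology along $\cP_\lambda$, the weights of $\lambda$ are at
most $-m(\lambda,\lambda)+O(|\lambda|)$. Hence only finitely many strata
contribute. The normal bundle, the unipotent radical and the Weyl integration
formula for $L_\lambda$ together give the factor
\[
d_\lambda=\prod_{\alpha\in\Phi}(1-e^{-\alpha})^{\pair{\alpha}{\lambda}+1}
=\varepsilon_\beta\prod_{\alpha>0}e^{-\pair{\alpha}{\lambda}\alpha}
(1-e^{-\alpha})(1-e^\alpha),
\]
divided by the order of the stabilizer of $\lambda$ in $W$. Note that
$d_\lambda$ is a Laurent polynomial. We obtain
\begin{equation}
\label{eq:chi2}
\chi(M_N,x\otimes\mathcal L^m)=\frac1{|W|}\sum_{\lambda\in\Lambda_\beta}
\CT(K_\lambda),\qquad
K_\lambda=\frac{e^{m\eta_\lambda}x_\lambda d_\lambda}
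{\prod_\gamma(1-e^{-\gamma})^{m_\gamma(\lambda)}},
\end{equation}
where $\CT$ is the constant term of the expansion in powers of the
$e^{-\gamma}$.

The exponents in $x_\lambda d_\lambda$ have norm at most $c_1(1+|\lambda|)$ for
a constant $c_1$. For $\lambda\notin\Lambda_t$, the distance from
$\eta_\lambda$ to $C(\Gamma)$ is at least $c_2(1+|\lambda|)$ with $c_2>0$,
because $\pair{\eta_\lambda}{\nu}$ is constant and $\nu$ dominates a multiple
of the norm on $C(\Gamma)$. So for large $m$ only $\lambda\in\Lambda_t$
contribute to (\ref{eq:chi2}). For these $\lambda$ and large $m$, every
exponent in the numerator of $K_\lambda$ lies in the chamber of
$\eta_\lambda$.

Finally we use the formula of Szenes and Vergne for vector partition functions
\cite{sv1}. It says that if $K=e^\xi/\prod(1-e^{-\gamma})^{m_\gamma}$ with all
$m_\gamma>0$, and if $\xi$ lies in the chamber of $\eta\in C(\Gamma)$, then
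\[
\CT(K)=\sum_{g\in T[n]}\JK_\eta\bigl(K(ge^\sigma)\bigr)
\]
for sufficiently divisible $n$ depending only on $\Gamma$. Here $\JK_\eta$ is
applied to the part of degree $-r$ of the expansion at $\sigma=0$. By
linearity the formula holds for $K_\lambda$. The expansion of
$K_\lambda(ge^\sigma)$ begins in degree at least
\[
D+\#\{\alpha\;|\;\alpha(g)=1\}-\sum_{\gamma(g)=1}m_\gamma(\lambda).
\]
For $g\neq1$ this exceeds $-r$, by (\ref{eq:moving}) and (\ref{eq:dimension}).
For $g=1$ it equals $-r$, and the term of this degree is
$\varepsilon_\beta h_\lambda\Delta/(e_0)_\lambda^N$. With (\ref{eq:chi1}) and
(\ref{eq:chi2}), this proves the proposition.
\end{proof}

\section{The Residue Formula}

We keep $\beta$, $t$, $\fB$ and $k$ as in the previous section. We first
compute the deformed integrals on $M_1$, using the undeformed integrals on all
the $M_N$.

\begin{proposition}
\label{prop:deformed}
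Let $h\in H(\fB)$. For linear $E$ sufficiently close to $E_0$, we have
$\int_{M_1}^Eh=\cJ(h/e_E)$.
\end{proposition}
\begin{proof}
Fix $N\ge1$. On $M_{N+1}$ consider the complex (\ref{eq:induced}) for
$E'=E\oplus E_0^{\oplus N}$. Since $M_{N+1}$ is proper, it is a deformed
tangent complex for $E$ near $E_0$. Write the universal section as
$(\varphi_0,\varphi_1,\dots,\varphi_N)$, with $\varphi_i$ a section of $F$.

Adding a zero component to $\varphi$ does not change (\ref{eq:stability}). So
$M_1$ is the zero locus of $(\varphi_1,\dots,\varphi_N)$, and $M_N$ is the zero
locus of $\varphi_0$. The commutative square
\begin{equation}
\label{eq:square}
\begin{CD}
\cG @>{E'(\cdot,\varphi)}>> F^{\oplus(N+1)}\\
@V{E}VV @VV{\mathrm{pr}_0}V\\
\End F @>{u\mapsto u(\varphi_0)}>> F
\end{CD}
\end{equation}
defines a morphism $\kappa$ as in Lemma \ref{lem:gysin}. The complex which it
induces on $M_N$ is the undeformed tangent bundle. The analogous square for the
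last $N$ components induces $\cE^E$ on $M_1$. In both cases the identification
of determinants is the one used after (\ref{eq:induced}), since it comes from
the splitting of $F^{\oplus(N+1)}$. Thus for every $h'\in H(\fB)$,
\begin{equation}
\label{eq:twogysin}
\int_{M_1}^Eh'=\int_{M_{N+1}}^{E'}h'e_0^N,\qquad
\int_{M_N}h'=\int_{M_{N+1}}^{E'}h'e_E.
\end{equation}

Put $\delta=e_0-e_E$ and $u_N=\sum_{j=0}^{N-1}e_0^{N-1-j}\delta^j$. These
elements of $H(\fB)$ depend polynomially on $E$, and
\[
e_0^N=e_Eu_N+\delta^N.
\]
By (\ref{eq:twogysin}) and Proposition \ref{prop:undeformed},
\begin{align*}
\int_{M_1}^Eh
&=\int_{M_N}hu_N+\int_{M_{N+1}}^{E'}h\delta^N\\
&=\cJ\Bigl(\frac h{e_E}\Bigr)
-\cJ\Bigl(\frac{h\delta^N}{e_Ee_0^N}\Bigr)+\int_{M_{N+1}}^{E'}h\delta^N.
\end{align*}
The last two terms are holomorphic near $E_0$. They vanish there to order at
least $N$, because $\delta$ vanishes at $E_0$. Hence the holomorphic function
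$\int_{M_1}^Eh-\cJ(h/e_E)$ vanishes to order at least $N$ at $E_0$. It does not
depend on $N$, so it is zero near $E_0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
Let $(G,V,\theta)$ satisfy Assumption \ref{ass:git}, and let $E\in\cN$. Let $h$
be a class in $H(\fB_0)$, where $\fB_0\subset\Bun_\beta$ is an open substack of
finite type containing $\cP_\lambda$ for all $\lambda\in\Lambda_\beta^\theta$.
Then
\begin{equation}
\label{eq:main}
\int_{Q_\beta}^Eh=\frac{\varepsilon_\beta}{|W|}
\sum_{\lambda\in\Lambda_\beta^\theta}
\JKG_\theta\left(\frac{h_\lambda\Delta}
{\prod_\gamma P_\gamma^{\pair{\gamma}{\lambda}+1}}\right).
\end{equation}
In particular, formula $(\ref{eq:intro})$ holds for all $f\in A$ and all
$\beta$. The right hand side extends to a regular function on $\cD^\circ$, and
this function is the correlator for every $E\in\cD^\circ$.
\end{theorem}
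\begin{proof}
Both sides are holomorphic on $\cN$, so we may assume that $E$ is close to
$E_0$. By Lemma \ref{lem:nonlinear}, we may assume that $E$ is linear. Choose
$\fB\supset\fB_0$. By Lemma \ref{lem:hodge}, $h$ extends to a class in
$H(\fB)$.

Consider the vector bundle $F'=\pi_*(U/V_\cP)$. The complex $R\pi_*V_\cP$ is
the fiber of $F\to F'$. Condition (\ref{eq:stability}) is the same whether we
regard $\varphi$ as a section of $V_\cP$ or of $U$. By (b), $Q_\beta$ is
therefore the derived zero locus in $M_1$ of the image of $\varphi$ in $F'$.
The action of $E$ on $U$ preserves $V_\cP$. It gives a morphism
$\cG\to\End F'$ and a square like (\ref{eq:square}), which induces $\cE^E$ on
$Q_\beta$. The determinant $e_E'$ of this morphism has restrictions
$\prod_\gamma P_\gamma^{k\pair{\gamma}{\nu}}$. By Lemma \ref{lem:gysin},
Proposition \ref{prop:deformed} and (\ref{eq:eE}),
\[
\int_{Q_\beta}^Eh=\int_{M_1}^Ehe_E'
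=\frac{\varepsilon_\beta}{|W|}\sum_{\lambda\in\Lambda_t}
\JKG_{\eta_\lambda}\left(\frac{h_\lambda\Delta}
{\prod_\gamma P_\gamma^{\pair{\gamma}{\lambda}+1}}\right).
\]

By (\ref{eq:vanishing}), only those $\lambda$ with
$\eta_\lambda\in C(\Gamma_\lambda)$ contribute. For such $\lambda$ we have
$\pair{\eta_\lambda}{\lambda}\ge0$, that is,
$(\lambda,\lambda)\le t\,\theta(\beta)$. By (c), $\eta_\lambda$ lies in the
chamber of $\theta$, and so $\lambda\in\Lambda_\beta^\theta$. Conversely, if
$\lambda\in\Lambda_\beta^\theta$, then $\eta_\lambda$ lies in the chamber of
$\theta$ by (c), and so $\lambda\in\Lambda_t$. This proves (\ref{eq:main}).

The terms of (\ref{eq:intro}) with $\lambda\notin\Lambda_\beta^\theta$ vanish
by (\ref{eq:vanishing}). The last statement holds because the left hand side
is regular on the irreducible variety $\cD^\circ$.
\end{proof}

The triple $(T,V,\theta)$ also satisfies Assumption \ref{ass:git}, and $E$
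restricts to a deformation for $T$ with the same polynomials $P_\gamma$.
Applying the theorem to both groups, we get the following.

\begin{corollary}[abelian/non-abelian correspondence]
As rational functions of $E$, the correlators of $V/\!/G$ and $V/\!/T$ satisfy
\[
\corr{f}_\beta^{V/\!/G}=\frac{\varepsilon_\beta}{|W|}
\sum_{\lambda\in\Lambda_\beta}\corr{f\Delta}_\lambda^{V/\!/T}.
\]
\end{corollary}

Next we consider zero loci. Let $S=\bigoplus_\chi S_\chi$ be a representation
of $G$. We assume that it is convex, in the sense that
$\pair{\chi}{\lambda}\ge0$ for all its weights $\chi$ and all
$\lambda\in\Lambda_\beta^\theta$. Let $w\colon V\to S$ and
$J\colon V\to\Hom(V,S)$ be equivariant polynomial maps, and let
$E_S\colon\fg\to\End S$ be an equivariant linear map, such that
\begin{equation}
\label{eq:EJ}
J(v)E(\sigma,v)=E_S(\sigma)w(v).
\end{equation}
On the zero locus $Y\subset X$ of $w$, the maps $E$ and $J$ form a complex
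$\fg\to V\to S$. For $E=E_0$ and $J=dw$, it is the tangent complex of $Y$. The
quasimap space of $Y$ is the derived zero locus of $w(\varphi)$ in the vector
bundle $\pi_*S_\cP$ on $Q_\beta$. Equation (\ref{eq:EJ}) gives a square like
(\ref{eq:square}), and hence a deformed tangent complex on this zero locus. It
is the direct image of $\fg_\cP\to V_\cP\to S_\cP$. Let $\corr{f}_\beta^Y$ be
the corresponding integral of $f$.

\begin{corollary}
\label{cor:zeroloci}
Put $P_\chi^S(\sigma)=\det(E_S(\sigma)|_{S_\chi})$. For $E\in\cN$ we have
\[
\corr{f}_\beta^Y=\frac{\varepsilon_\beta}{|W|}
\sum_{\lambda\in\Lambda_\beta^\theta}
\JKG_\theta\left(f\Delta\,
\frac{\prod_\chi(P_\chi^S)^{\pair{\chi}{\lambda}+1}}
{\prod_\gamma P_\gamma^{\pair{\gamma}{\lambda}+1}}\right).
\]
In particular, the correlators do not depend on $w$ and $J$.
\end{corollary}
\begin{proof}
Choose $\fB_0$ inside the open locus where $H^1(S_\cP)=0$. By Lemma
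\ref{lem:gysin}, $\corr{f}_\beta^Y$ is the integral over $Q_\beta$ of $f$ times
the determinant of $E_S\colon\cG\to\End\pi_*S_\cP$. Apply
(\ref{eq:detrestriction}) and Theorem \ref{thm:main}.
\end{proof}

For tori, this is the quantum restriction formula predicted in \cite{mm2}; see
\cite{lyu} for a classical restriction formula on toric complete
intersections. Complete intersections in Grassmannians were considered in
\cite[Section 5.2]{cgjs}.

\section{Examples}

\subsection{Quiver Flag Varieties}

Take a quiver with vertices $0,1,\dots,s$ and with $n_{ij}$ arrows from $j$ to
$i$ for $j<i$. Choose dimensions $k_0=1,k_1,\dots,k_s$ with
$s_i:=\sum_jn_{ij}k_j>k_i>0$ for $i\ge1$. Let
\[
G=\prod_{i=1}^sGL_{k_i},\qquad
V=\bigoplus_{j<i}\Hom(\C^{k_j},\C^{k_i})^{\oplus n_{ij}},\qquad
\theta=\prod_{i=1}^s\det\nolimits_i.
\]
The quotient $X$ is a quiver flag variety \cite{craw}. Partial flag manifolds
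and products of Grassmannians are special cases. Let $x_p$, $p=(i,a)$,
$1\le a\le k_i$, be the coordinates on $\ft$, and put $x_{(0,1)}=0$. The
weights have the form $x_p-x_{p'}$. We regard such a weight as an edge with
head $p$ and tail $p'$. Assumption \ref{ass:git} holds: we let $\nu$ have
weight $i$ on $\C^{k_i}$, and the normal vectors to the walls are, up to sign,
non-zero vectors with entries $0$ and $1$.

Let $P_p^+$ be the product of the $P_\gamma$ over the weights with head $p$,
and $P_p^-$ the product over the weights with tail $p$. For $p=(i,a)$ with
$i\ge1$, define
\[
B_p=P_p^++(-1)^{k_i}q_iP_p^-.
\]
The group $W$ permutes the $B_p$ as it permutes the $x_p$. The polynomials
invariant under the stabilizer of $p$ form a free $A$-module with basis
$1,x_p,\dots,x_p^{k_i-1}$. So there are unique $b_{i,l}\in A[q_i]$ with
\begin{equation}
\label{eq:b}
B_{(i,a)}=\sum_{l=0}^{k_i-1}b_{i,l}\,x_{(i,a)}^l\qquad\text{for all }a.
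\end{equation}
Let $b_{i,l}^0$ be the value of $b_{i,l}$ at $q=0$. It is homogeneous of degree
$s_i-l>0$. We call $E\in\cD^\circ$ {\bf regular} if the $r$ polynomials
$b_{i,l}^0$ have no common zero in $\ft$ except the origin. This is a Zariski
open condition. It holds for $E_0$, because there the equations say that
$\prod_a(y-x_{(i,a)})$ divides $\prod_{j,b}(y-x_{(j,b)})^{n_{ij}}$, and this
forces $x=0$ by induction on $i$.

\begin{theorem}
\label{thm:quiver}
The relations $b_{i,l}=0$ hold in $QH^*(X,\cE)$ for every $E\in\cD^\circ$. If
$E$ is regular, then
\[
QH^*(X,\cE)=A[\![q_1,\dots,q_s]\!]/(b_{i,l}),
\]
and this is a free $\C[\![q]\!]$-module of finite rank on which $\qcorr{fg}$ is
a perfect pairing.
\end{theorem}
\begin{proof}
A basis $I\subset\Gamma$ is a spanning tree on the set of indices. We have
$\theta\in C(I)$ if and only if all its edges point away from $(0,1)$, that is,
if and only if their heads are distinct. This has two consequences. First,
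every $\lambda\in\Lambda_\beta^\theta$ has non-negative entries. Second, we can
take for $Z_\theta$ the torus $\{|x_{(i,a)}|=i\}$. Indeed, on this torus each
weight is homotopic in $\C^*$ to the coordinate of its head. So the torus gives
the required values on the forms $d\sigma/\prod_{\gamma\in I}\gamma$, which
span the top cohomology of the complement of the hyperplanes.

We have
$\prod_\gamma P_\gamma^{\pair{\gamma}{\lambda}+1}
=\prod_p(P_p^+)^{\lambda_p+1}(P_p^-)^{-\lambda_p}$
and $\varepsilon_\beta=\prod_i(-1)^{(k_i-1)\beta_i}$. Summing (\ref{eq:intro})
as a geometric series in $q$, we get for $E$ near $E_0$
\begin{equation}
\label{eq:bethe}
\qcorr{f}=\frac1{|W|}\JKG_\theta\left(\frac{f\Delta}{\prod_pB_p}\right).
\end{equation}
For any polynomial $g$ and any index $p$, the coefficients in $q$ of
$g/\prod_{p'\neq p}B_{p'}$ have denominators involving only weights whose head
is not $p$. The cone of these weights does not contain $\theta$, so the residue
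vanishes as in (\ref{eq:vanishing}). By (\ref{eq:b}) and Cramer's rule,
$b_{i,l}\Delta$ lies in the ideal generated by the $B_p$. Hence
$\qcorr{fb_{i,l}}=0$ for $E$ near $E_0$. Each coefficient of this series is
regular in $E$, so it vanishes on all of $\cD^\circ$.

Next we identify $\corr{\cdot}_0$. For $E$ near $E_0$, the $P_p^+$ have only
the origin as a common zero. The linear form
$g\mapsto\JKG_\theta(g/\prod P_p^+)$ is homogeneous and kills the ideal
$(P_p^+)$. Its value on the Jacobian of the $P_p^+$ is the winding number
$\prod_p\deg P_p^+$. It is therefore the Grothendieck residue. Let $v$ be the
product of the Vandermonde determinants $\det(x_{(i,a)}^l)$, and let $y$ be the
elementary symmetric coordinates on $\ft/W$. Then $\Delta=\pm v^2$ and
$dy=\pm v\,d\sigma$. The transformation law for residues, applied to
(\ref{eq:b}), gives
\begin{equation}
\label{eq:grothendieck}
\corr{f}_0=\frac{\pm1}{|W|}\Res_{\ft}\frac{fv\,d\sigma}{\prod b_{i,l}^0}
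=\pm\Res_{\ft/W}\frac{f\,dy}{\prod b_{i,l}^0}.
\end{equation}
Both sides are holomorphic on the connected set of regular $E$, so
(\ref{eq:grothendieck}) holds on this whole set.

By local duality, $\corr{fg}_0$ is a perfect pairing on $A/(b_{i,l}^0)$ for
regular $E$. Lift a basis of this algebra to $A$. By successive approximation
in $q$, the lifts generate $A[\![q]\!]/(b_{i,l})$ over $\C[\![q]\!]$. Their
Gram matrix for $\qcorr{fg}$ is invertible modulo $q$, hence invertible. So
they form a basis, and there are no further relations.
\end{proof}

\subsection{Grassmannians}

Let $G=GL_k$ and $V=\Hom(\C^n,\C^k)$, so that $X$ is the Grassmannian and the
$Q_\beta$ are Quot schemes. For an $n\times n$ matrix $B$, the deformation
studied in \cite{gls1,gls2} is
\[
E(\sigma,\varphi)=\sigma\varphi+(\tr\sigma)\,\varphi B.
\]
As observed there, $E\in\cD^\circ$ if and only if no $k$ eigenvalues of $B$,
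counted with multiplicity, have sum $-1$. Indeed, for $\varphi$ of rank $k$,
the equation $E(\sigma,\varphi)=0$ has a solution $\sigma\neq0$ exactly when
the row space of $\varphi$ is $B$-invariant and $B$ has trace $-1$ on it.

Let $\sigma_{(m)}$ be the complete symmetric polynomial of degree $m$ in
$x_1,\dots,x_k$, with $\sigma_{(m)}=0$ for $m<0$. Following \cite{gls1}, write
$\det(y+B)=\sum_{i=0}^nI_iy^{n-i}$ and put
\[
D_m=\det(\sigma_{(1+j-i)})_{1\le i,j\le m},\qquad
R_{(m)}=\sum_{i=0}^nI_i\,\sigma_{(m-i)}\,\sigma_{(1)}^i.
\]
We rescale the variable $q$ by $(-1)^k$ to agree with the convention of that
paper.

\begin{theorem}
\label{thm:grass}
For every $B$ such that $\cE$ is a vector bundle of rank $k(n-k)$, the quantum
sheaf cohomology of the Grassmannian is defined over $\C[q]$, and it is the
quotient of $\C[q][\sigma_{(1)},\sigma_{(2)},\dots]$ by the ideal generated by
\begin{gather*}
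D_{k+1},\ D_{k+2},\ \dots,\qquad R_{(n-k+1)},\ \dots,\ R_{(n-1)},\\
R_{(n)}+q,\quad R_{(n+1)}+q\sigma_{(1)},\quad R_{(n+2)}+q\sigma_{(2)},\ \dots.
\end{gather*}
\end{theorem}
\begin{proof}
We have $B_a=\det(x_a+\sigma_{(1)}B)+q=\sum_{l<k}b_lx_a^l$. Suppose that all
$b_l^0$ vanish at a point $x\neq0$. Then $\prod_a(y-x_a)$ divides
$\det(y+\sigma_{(1)}B)$. It follows that $\sigma_{(1)}\neq0$ and that the
numbers $-x_a/\sigma_{(1)}$ are $k$ eigenvalues of $B$ with sum $-1$. This is
excluded, so $E$ is regular and Theorem \ref{thm:quiver} applies. Everything is
homogeneous if $\deg q=n$, so we may work over $\C[q]$.

Since $D_m$ is the $m$-th elementary symmetric function, the quotient of
$\C[\sigma_{(1)},\sigma_{(2)},\dots]$ by $D_{k+1},D_{k+2},\dots$ is $A$. For
$j\ge0$ we have $\sum_ax_a^j/\prod_{b\neq a}(x_a-x_b)=\sigma_{(j-k+1)}$. Hence
for $m\ge n-k+1$,
\[
R_{(m)}+q\,\sigma_{(m-n)}
=\sum_{a=1}^k\frac{x_a^{m-n+k-1}B_a}{\prod_{b\neq a}(x_a-x_b)}
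=\sum_{l=0}^{k-1}b_l\,\sigma_{(m-n+l)}.
\]
All these elements lie in the ideal $(b_0,\dots,b_{k-1})$. Those with
$n-k+1\le m\le n$ are related to $b_{k-1},\dots,b_0$ by a unitriangular matrix,
so they generate this ideal.
\end{proof}

This is the presentation conjectured in \cite[(10)]{gls1} and
\cite[Section 8]{gls2}. It shows that the ring defined by the correlators is
free of rank $\binom nk$ over $\C[q]$ on the whole complement of the
discriminant.

For instance, let $(k,n)=(2,4)$ and put $e_1=x_1+x_2$, $e_2=x_1x_2$. The
relations are
\begin{gather*}
(1+I_1+I_2+I_3)e_1^3-(2+I_1)e_1e_2=0,\\
(1+I_1+I_2+I_3+I_4)e_1^4-(3+2I_1+I_2)e_1^2e_2+e_2^2+q=0.
\end{gather*}
If $\xi_1,\dots,\xi_4$ are the eigenvalues of $B$, then (\ref{eq:grothendieck})
gives
\[
\corr{e_1^4}_0=\frac{2+\tr B}{\prod_{i<j}(1+\xi_i+\xi_j)}.
\]
At $B=0$ this is the degree of the Pl\"ucker quadric, and its polar divisor is
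the locus where $\cE$ degenerates.

\begin{thebibliography}{99}

\bibitem{abs} A.~Adams, A.~Basu and S.~Sethi, \emph{$(0,2)$ duality},
Adv. Theor. Math. Phys. 7 (2003), 865--950.

\bibitem{atiyah-bott} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations
over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.

\bibitem{brion-vergne} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes
I: Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm.
Sup. 32 (1999), 715--741.

\bibitem{ckm} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps
to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.

\bibitem{cgjs} C.~Closset, W.~Gu, B.~Jia and E.~Sharpe, \emph{Localization of
twisted $\mathcal N=(0,2)$ gauged linear sigma models in two dimensions},
JHEP 03 (2016), 070; arXiv:1512.08058.

\bibitem{craw} A.~Craw, \emph{Quiver flag varieties and multigraded linear
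series}, Duke Math. J. 156 (2011), 469--500.

\bibitem{dgks} R.~Donagi, J.~Guffin, S.~Katz and E.~Sharpe, \emph{A
mathematical theory of quantum sheaf cohomology}, Asian J. Math. 18 (2014),
387--418.

\bibitem{givental} A.~Givental, \emph{A mirror theorem for toric complete
intersections}, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem{gonzalez-woodward} E.~Gonz\'alez and C.~Woodward, \emph{Quantum Witten
localization and abelianization for qde solutions}, arXiv:0811.3358.

\bibitem{guo} J.~Guo, \emph{Quantum sheaf cohomology and duality of flag
manifolds}, arXiv:1808.00716.

\bibitem{gls1} J.~Guo, Z.~Lu and E.~Sharpe, \emph{Quantum sheaf cohomology on
Grassmannians}, Comm. Math. Phys. 352 (2017), 135--184; arXiv:1512.08586.

\bibitem{gls2} J.~Guo, Z.~Lu and E.~Sharpe, \emph{Classical sheaf cohomology
rings on Grassmannians}, J. Algebra 486 (2017), 246--287; arXiv:1605.01410.

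\bibitem{hlh} D.~Halpern-Leistner and A.~Fernandez Herrero, \emph{The structure
of the moduli of gauged maps from a smooth curve}, arXiv:2305.09632.

\bibitem{iritani} H.~Iritani, \emph{Quantum $D$-modules and equivariant Floer
theory for free loop spaces}, Math. Z. 252 (2006), 577--622.

\bibitem{katz-sharpe} S.~Katz and E.~Sharpe, \emph{Notes on certain $(0,2)$
correlation functions}, Comm. Math. Phys. 262 (2006), 611--644.

\bibitem{lu} Z.~Lu, \emph{A correlator formula for quantum sheaf cohomology},
arXiv:1511.09158.

\bibitem{lyu} Z.~Lyu, \emph{A sheaf cohomology restriction formula on toric
complete intersections}, arXiv:2401.07293.

\bibitem{mm1} J.~McOrist and I.~V.~Melnikov, \emph{Half-twisted correlators
from the Coulomb branch}, JHEP 04 (2008), 071.

\bibitem{mm2} J.~McOrist and I.~V.~Melnikov, \emph{Summing the instantons in
half-twisted linear sigma models}, JHEP 02 (2009), 026.

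\bibitem{mundet} I.~Mundet i Riera, \emph{A Hitchin--Kobayashi correspondence
for K\"ahler fibrations}, J. Reine Angew. Math. 528 (2000), 41--80.

\bibitem{ontani} R.~Ontani, \emph{A Vafa--Intriligator formula for
semi-positive quotients of linear spaces}, arXiv:2505.17845.

\bibitem{schmitt} A.~Schmitt, \emph{Geometric invariant theory and decorated
principal bundles}, European Mathematical Society, 2008.

\bibitem{sv1} A.~Szenes and M.~Vergne, \emph{Residue formulae for vector
partitions and Euler--MacLaurin sums}, Adv. Appl. Math. 30 (2003), 295--342.

\bibitem{sv2} A.~Szenes and M.~Vergne, \emph{Toric reduction and a conjecture
of Batyrev and Materov}, Invent. Math. 158 (2004), 453--495.

\bibitem{teleman-woodward} C.~Teleman and C.~Woodward, \emph{The index formula
for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009), 495--527.

\bibitem{toen} B.~To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs
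de Deligne--Mumford}, $K$-Theory 18 (1999), 33--76.

\end{thebibliography}

\end{document}
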